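\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\mathcal{H}^d}
\newcommand{\ABV}{\mathcal{A}_{BV}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{On the $\Gamma$-limit of the entropy cost for multidimensional
scalar conservation laws without the Einstein relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vanishing viscosity limit of the large deviation functional of
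a scalar conservation law in dimension $d\geq2$, when the diffusivity matrix
$D$ and the mobility matrix $\sigma$ need not be proportional. For every
non-degenerate flux we compute the $\Gamma$-limit at all $BV$ weak solutions
that stay away from the extreme densities. It is the positive part of the
kinetic entropy production, weighted by the least eigenvalue of
$\sigma^{-1}D$. The optimal profiles are in general not one-dimensional, and
the functional proposed by Barr\'e, Bernardin and Chetrite is the
$\Gamma$-limit only in the proportional case. We also find the full
$\Gamma$-limit of the quasi-potentials, which is an explicit local entropy.
\end{abstract}

\section{Introduction}
\begin{definition}
Let $\mathcal U$ be a metric space and $I_\e:\mathcal U\to[0,+\infty]$ for
$\e>0$. We write $(\Gamma\text{-}\liminf I_\e)(u)$ and
$(\Gamma\text{-}\limsup I_\e)(u)$ for the infima of
$\liminf_{\e\to0^+}I_\e(u_\e)$ and of $\limsup_{\e\to0^+}I_\e(u_\e)$ over all
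families $u_\e\to u$. When these agree, their value is
$(\Gamma\text{-}\lim I_\e)(u)$.
\end{definition}
Both quantities are lower semicontinuous in $u$. Identifying the
$\Gamma$-limit at $u$ with a number $K(u)$ takes two inequalities:
\begin{itemize}
\item[{\bf(*)}] the lower bound $(\Gamma\text{-}\liminf I_\e)(u)\geq K(u)$;
\item[{\bf(**)}] the upper bound $(\Gamma\text{-}\limsup I_\e)(u)\leq K(u)$.
\end{itemize}

The functionals of this paper measure the cost of forcing a viscous
conservation law along a prescribed path. Let $d\geq2$ and
$f\in C^1([0,1],\R^d)$. Let $D$ and $\sigma$ be $C^1$ maps from $[0,1]$ to the
symmetric $d\times d$ matrices, with $D$ positive definite on $[0,1]$ and
$\sigma$ positive definite on $(0,1)$. On $\Omega_T:=(0,T)\times\T^d$ consider
\begin{equation}\label{eq}
\partial_tu+\Div_x\Big(f(u)-\frac\e2D(u)\nabla u+\sigma(u)^{1/2}g\Big)=0 .
\end{equation}
For $u\in\mathcal U:=L^1(\Omega_T,[0,1])$ with $\nabla u\in L^2_{loc}$ set
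\begin{equation}\label{Ieps}
I_\e(u):=\inf\Big\{\frac1{2\e}\iint|g|^2\,dx\,dt:\;
g\in L^2\text{ and \eqref{eq} holds in distributions}\Big\},
\end{equation}
and set $I_\e(u):=+\infty$ for all other $u$. Up to the factor $1/\e$, this is
the rate functional of the macroscopic fluctuation theory of driven diffusive
systems \cite{MFT}. Its limit should give the cost of the non-entropic weak
solutions of
\begin{equation}\label{cl}
\Div A(u)=\partial_tu+\Div_xf(u)=0,\qquad A(v):=(v,f(v))\in\R^N,\quad N:=d+1.
\end{equation}

A cost of this kind was discovered by Jensen \cite{Jen} and Varadhan \cite{Var}
for the totally asymmetric exclusion process, for which Quastel and Tsai
\cite{QT} later proved a full large deviation principle. For $d=1$ the family
\eqref{Ieps} was studied by Bellettini, Bertini, Mariani and Novaga
\cite{BBMN}. They proved {\bf(*)}, with the positive entropy production
weighted by $D/\sigma$, and they proved {\bf(**)} for a class of solutions
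which they call entropy-splittable. See \cite{Mar} for the stochastic
counterpart and \cite{Pvisc} for an upper bound for a related functional.
Bellettini and Mariani \cite{BM} treated several dimensions under the
\emph{Einstein relation}, that is, when $D(v)$ is a scalar multiple of
$\sigma(v)$ for every $v$.

This relation is automatic for $d=1$, but it is exceptional for anisotropic
systems out of equilibrium. The problem of finding the limit without it was
taken up by Barr\'e, Bernardin and Chetrite \cite{BBC}. They evaluated the cost
of a planar step by means of a one-dimensional transition layer and proposed
the corresponding surface energy, denoted by $K_1$ below, as the limit. The
general statement was left as a conjecture. The main purpose of this work is to
show that the limit is a different functional, and to compute it. We need the
following definitions.

For $v\in(0,1)$ and $\xi\in\R^d\setminus\{0\}$ put
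\begin{equation}\label{lambda}
w(v,\xi):=\frac{\xi\cdot D(v)\xi}{\xi\cdot\sigma(v)\xi},\qquad
\lambda(v):=\min_{\xi\neq0}w(v,\xi).
\end{equation}
Thus $\lambda(v)$ is the least eigenvalue of $\sigma(v)^{-1}D(v)$. For
$U=(q,j)\in(0,1)\times\R^d$ and $P\in\R^d$ put
\[
F(P,U):=\frac12\Big|\sigma(q)^{-1/2}\Big(j-f(q)+\frac12D(q)P\Big)\Big|^2 .
\]
For a space-time field $U=(q,j)$ we write
\begin{equation}\label{G}
F[U]:=F(\nabla q,U),\qquad
G_\e(U,\Omega):=\frac1\e\int_\Omega F(\e\nabla q,U)\,dz .
\end{equation}
If $U$ is smooth and $\Div U=0$, then $I_\e(q)\leq G_\e(U,\Omega_T)$.

\begin{definition}
A \emph{jump} is a triple $S=(a,b,\nu)$ with $0<a<b<1$,
$\nu=(\tau,\xi)\in\R\times\R^d$ and $\nu\cdot(A(b)-A(a))=0$. Its \emph{gap
function} is
\[
p_S(v):=\nu\cdot\big(A(a)-A(v)\big),\qquad v\in[a,b].
\]
Let $|\nu|=1$, which forces $\xi\neq0$. A \emph{profile} for $S$ is a smooth
divergence-free field $U:\R^N\to(0,1)\times\R^d$ which is periodic under some
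lattice $\Lambda\subset\nu^\perp$ of rank $d$ and, for some $R$, equals $A(a)$
on $\{y\cdot\nu\leq-R\}$ and $A(b)$ on $\{y\cdot\nu\geq R\}$. Its energy is
\[
\mathcal E(U):=\frac1{|\Lambda|}\int_{\R^N/\Lambda}F[U]\,dy,
\]
where $|\Lambda|$ is the volume of $\nu^\perp/\Lambda$. We set
\begin{align}
E_1(S)&:=\int_a^bw(v,\xi)\,p_S^+(v)\,dv,\\
E_{per}(S)&:=\inf\{\mathcal E(U):\;U\text{ is a profile for }S\},\\
E_*(S)&:=\int_a^b\lambda(v)\,p_S^+(v)\,dv .
\end{align}
These three energies are extended to all jumps by positive $1$-homogeneity in
$\nu$.
\end{definition}

We will see that $E_*\leq E_{per}\leq E_1$, and that $E_1$ is the infimum of
the energies of one-dimensional profiles. Let $\ABV$ be the set of weak
solutions $u\in BV(\Omega_T)$ of \eqref{cl} with values in a compact subset of
$(0,1)$. For such $u$, the traces $u^-<u^+$ and the unit normal pointing
towards $u^+$ form a jump $S(z)$ at $\Hd$-a.e.\ point $z$ of the jump set
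$J_u$. Define
\begin{equation}
K_1(u):=\int_{J_u}E_1(S(z))\,d\Hd(z),\qquad
K_*(u):=\int_{J_u}E_*(S(z))\,d\Hd(z).
\end{equation}

We call a function \emph{nowhere affine} if it is affine on no interval of
positive length. We work under either of two hypotheses.
\begin{itemize}
\item[{\bf(A)}] No arc $A([a,b])$ with $a<b$ lies in a two-dimensional affine
plane.
\item[{\bf(B)}] The flux $f$ is nowhere affine, and the minimum in
\eqref{lambda} is attained at some $\xi$ independent of $v$.
\end{itemize}
Hypothesis {\bf(A)} puts no restriction on $D$ and $\sigma$. Since $d\geq2$, it
follows from the usual non-degeneracy condition
\begin{equation}\label{nd}
\xi\cdot f\text{ is nowhere affine for every }\xi\in\R^d\setminus\{0\}.
\end{equation}
Hypothesis {\bf(B)} covers lattice gas fluxes such as $v(1-v)e_1$, when $D$ and
$\sigma$ are scalar functions times two arbitrary constant positive definite
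matrices.

\begin{theorem}\label{main}
Assume {\bf(A)} or {\bf(B)}. Then $E_{per}=E_*$, and for every $u\in\ABV$
\[
(\Gamma\text{-}\lim I_\e)(u)=K_*(u)
=\int_{J_u}\int_{u^-}^{u^+}\lambda(v)\,
\Big[\nu\cdot\big(A(u^-)-A(v)\big)\Big]^+dv\,d\Hd .
\]
\end{theorem}

\begin{corollary}\label{cor}
Assume {\bf(A)} or {\bf(B)}. Then $K_1$ is an upper bound on $\ABV$ in the
sense of {\bf(**)}. It is the $\Gamma$-limit on $\ABV$ if and only if the
Einstein relation holds on $(0,1)$. Otherwise it is too large already for a
solution made of parallel planar steps.
\end{corollary}

The discrepancy can be arbitrarily large. Take $d=2$, $f(v)=(v(1-v),0)$,
$D=\mathrm{Id}$ and $\sigma(v)=v(1-v)\,\mathrm{diag}(1,k)$ with $k>1$. If
$u=1/4$ for $0<x_1<1/2$ and $u=3/4$ for $1/2<x_1<1$, then
$K_1(u)=kK_*(u)>0$.

Our second result concerns stationary fluctuations. Fix $m\in(0,1)$ and let
$\mathcal U_m$ be the set of $\rho\in L^1(\T^d,[0,1])$ with mean $m$. The
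\emph{quasi-potential} $V_\e(\rho)$ is the infimum of the cost \eqref{Ieps},
taken on $(-\infty,0)\times\T^d$, over continuous paths
$u:(-\infty,0]\to\mathcal U_m$ with $u(0)=\rho$ and $u(t)\to m$ as
$t\to-\infty$. Under the Einstein relation it is found by time reversal; see
\cite{BCM} for the inviscid problem with $d=1$. Without that relation the
stationary state is expected to have long-range correlations \cite{GLMS}, and
we know of no formula for $V_\e$. Its limit is nevertheless local.

\begin{theorem}\label{qp}
Assume {\bf(A)} or {\bf(B)}, and assume that $k\cdot f$ is nowhere affine for
every $k\in\Z^d\setminus\{0\}$. (Both assumptions follow from \eqref{nd}.)
Then, for every $\rho\in\mathcal U_m$,
\[
(\Gamma\text{-}\lim V_\e)(\rho)=V_0(\rho):=\int_{\T^d}s(\rho)\,dx,
\qquad s(v):=\int_m^v(v-v')\lambda(v')\,dv',
\]
in both the strong and the weak topology of $L^1$.
\end{theorem}

The lower bound is obtained by the entropy argument of \cite{BBMN}. The upper
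bound rests on the idea of Poliakovsky \cite{P}: mollify the limit, and then
insert periodic multidimensional profiles along its jump set, working with a
potential so as to keep the differential constraint. Section \ref{sec:upper}
adapts his construction so that it also respects the constraint $0<q<1$.
Multidimensional profiles are known to beat one-dimensional ones in other
problems; see \cite{JK,ARS,CFL}.

The new step is the exact evaluation of $E_{per}$ in Section \ref{sec:cell}. It
uses two operations familiar from interfacial energies \cite{AB}. A jump can be
\emph{folded} into a zigzag, and it can be \emph{split} at a zero of its gap
function. We fold until the gap function of each facet has a zero at distance
at least $\delta$ from both states, and then we split. This lowers the
amplitude by at least $\delta$, at a relative cost $O(\delta^2)$. After
$O(1/\delta)$ rounds only small jumps remain. A variant of the same procedure
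turns each of them in the cheapest direction for its own density.

\begin{remark}
The lower bound of Proposition \ref{lower} holds for all $u\in\mathcal U$ and
needs neither {\bf(A)} nor {\bf(B)}. We do not prove the matching upper bound
for $I_\e$ outside $\ABV$; on the structure of solutions that are not $BV$, see
\cite{DOW,AMT}. Theorem \ref{qp} carries no such restriction on $\rho$.
\end{remark}

\begin{remark}
The notation, and the standard facts that we use about $BV$ functions and
conservation laws, are collected in the Appendix.
\end{remark}

\section{Preliminary results}
If $u$ and $g$ satisfy \eqref{eq}, put
$r:=\sigma(u)^{1/2}g-\frac\e2D(u)\nabla u$, so that $\Div A(u)=-\Div_xr$. By
Young's inequality, for every number $\varphi\geq0$,
\begin{equation}\label{young}
\varphi\,\nabla u\cdot r\leq\frac{|g|^2}{2\e}
-\frac{\e\varphi}2\,\nabla u\cdot\big(D(u)-\varphi\,\sigma(u)\big)\nabla u .
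\end{equation}
The last term can be dropped when $\varphi\leq\lambda(u)$. For a smooth function
$\varphi(z,v)$ on $\Omega_T\times[0,1]$, compactly supported in time, set
\begin{gather}
\theta(z,u):=\int_0^u\varphi(z,v)\,dv,\qquad
Q(z,u):=\int_0^u\varphi(z,v)\big(A(u)-A(v)\big)dv,\notag\\
\langle\mu_u,\varphi\rangle:=-\int_{\Omega_T}(\Div_zQ)(z,u(z))\,dz .\label{mu}
\end{gather}
The distribution $\mu_u$ is the kinetic entropy production of $u$. Since
$\partial_uQ=\theta A'$, testing \eqref{eq} with $\theta(z,u(z))$ gives
\begin{equation}\label{ident}
\langle\mu_u,\varphi\rangle=\int_{\Omega_T}
\Big(\varphi(z,u)\nabla u+(\nabla_x\theta)(z,u)\Big)\cdot r\,dz .
\end{equation}
The chain rule is legitimate because, locally in time, $u\in L^2(H^1)$ and
$\partial_tu\in L^2(H^{-1})$.

\begin{proposition}\label{lower}
Let $u_\e\to u$ in $\mathcal U$ and $\liminf I_\e(u_\e)<\infty$. Then $u$ is a
weak solution of \eqref{cl} and
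\[
\liminf_{\e\to0^+}I_\e(u_\e)\geq\sup\big\{\langle\mu_u,\varphi\rangle:\;
\varphi\in C_c^\infty(\Omega_T\times(0,1)),\ 0\leq\varphi(z,v)\leq\lambda(v)\big\}.
\]
For $u\in\ABV$ the right-hand side equals $K_*(u)$.
\end{proposition}
\begin{proof}
Pass to a sequence realizing the lower limit, and choose controls $g_\e$ that
are optimal up to $o(1)$. Let $c>0$ satisfy $2c\sigma\leq D$ on $[0,1]$. Use
\eqref{young} and \eqref{ident} with $\varphi=c\,\zeta(t)$, where
$\zeta\in C_c^\infty(0,T)$ and $0\leq\zeta\leq1$. The left-hand side of
\eqref{ident} is bounded, so $\e\int\zeta|\nabla u_\e|^2$ is bounded. Hence
$r_\e\to0$ in $L^2_{loc}$, and $u$ solves \eqref{cl}.

For $\varphi$ as in the statement, \eqref{young} and \eqref{ident} now give
$\langle\mu_{u_\e},\varphi\rangle\leq I_\e(u_\e)+o(1)$. The left-hand side
tends to $\langle\mu_u,\varphi\rangle$. The last assertion follows from
\eqref{muBV}.
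\end{proof}

\begin{lemma}\label{oned}
For every jump $S$ we have $E_*(S)\leq E_{per}(S)\leq E_1(S)$.
\end{lemma}
\begin{proof}
We may assume $|\nu|=1$, and we write $p=p_S$. If $U=(q,j)$ is a profile, then
$q$ solves \eqref{eq} with $\e=1$, $r=j-f(q)$ and $|g|^2/2=F[U]$. Let
$\varphi\in C_c^\infty(0,1)$ with $0\leq\varphi\leq\lambda$. Multiply
$\Div A(q)=-\Div_xr$ by $\theta(q)$ and integrate over $\R^N/\Lambda$. By
\eqref{young},
\[
|\Lambda|\int_a^b\varphi\,p\,dv=\int_{\R^N/\Lambda}\varphi(q)\nabla q\cdot r\,dy
\leq|\Lambda|\,\mathcal E(U).
\]
The supremum over $\varphi$ gives $\mathcal E(U)\geq E_*(S)$. If $U$ depends only
on $y\cdot\nu$, then $\nabla q$ is parallel to $\xi$. In that case we may allow
$\varphi\leq w(\cdot,\xi)$, and we get $\mathcal E(U)\geq E_1(S)$.

For the second inequality let $\delta>0$ and $h:=|p|+\delta$. Let $q$ solve
$q'=2h(q)/(\xi\cdot D(q)\xi)$ on the bounded interval on which it increases
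from $a$ to $b$. On this interval put
\[
j:=f(q)-\frac12q'D(q)\xi+\big(p(q)+h(q)\big)
\frac{\sigma(q)\xi}{\xi\cdot\sigma(q)\xi}.
\]
Extend $(q,j)$ by $A(a)$ on the left and by $A(b)$ on the right, and set
$U(y):=(q,j)(y\cdot\nu)$. Then $U\cdot\nu\equiv A(a)\cdot\nu$, so $\Div U=0$.
The change of variables $v=q$ gives
\[
\mathcal E(U)=\int_a^bw(v,\xi)\frac{(p+h)^2}{4h}\,dv
\leq\int_a^bw(v,\xi)(p^++\delta)\,dv .
\]
Here $q$ is Lipschitz and $j$ is bounded. The mollifications of $U$ are
profiles, and their energies tend to $\mathcal E(U)$ by dominated convergence.
Let $\delta\to0$.
\end{proof}

Fix a radial mollifier $\eta\geq0$ supported in the ball of radius $1/2$ of
$\R^N$. For a jump with $|\nu|=1$, let $u_S$ equal $a$ on $\{y\cdot\nu<0\}$ and
$b$ on $\{y\cdot\nu>0\}$. Then $\bar U_S:=A(u_S)*\eta$ is a profile, and
$E_0(S):=\mathcal E(\bar U_S)$ is continuous in $S$. The next lemma turns a
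periodic profile into a compactly supported correction of $\bar U_S$.

\begin{lemma}\label{corrector}
Let $S$ be a jump with $|\nu|=1$, and let $\delta>0$. There are an open cube
$\Pi\subset\nu^\perp$ centred at $0$, a box
$B=\{y'+s\nu:y'\in\Pi,\ |s|<R\}$, a divergence-free field
$W\in C_c^\infty(B,\R^N)$ and a number $\gamma>0$ with the following property.
If $\|Y-\bar U_S\|_{C^1(\overline B)}<\gamma$, then the first components of $Y$
and $Y+W$ lie in $(0,1)$ on $\overline B$, and
\begin{equation}\label{gain}
\int_B\big(F[Y+W]-F[Y]\big)dy\leq\big(E_{per}(S)-E_0(S)+\delta\big)\,\Hd(\Pi).
\end{equation}
\end{lemma}
\begin{proof}
Take a profile $U$ with $\mathcal E(U)<E_{per}(S)+\delta/2$ and put
$Z:=U-\bar U_S$. Let $\bar Z(s)$ be the mean of $Z$ over the plane
$\{y\cdot\nu=s\}$. Since $\Div Z=0$ and $Z$ vanishes for large $|s|$, we have
$\bar Z\cdot\nu\equiv0$.

We may assume that $Z_0:=\int_\R\bar Z\,ds$ vanishes. Indeed, take
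$\chi\in C_c^\infty(\R)$ with integral $1$, and subtract from $U$ the
divergence-free field $k^{-1}\chi(y\cdot\nu/k)Z_0$. For large $k$ the result is
a profile. On a fixed slab outside which $U$ is locally constant, the energy
changes by $o(1)$. Outside this slab the new energy density is $O(k^{-2})$,
and it is supported in a slab of width $O(k)$. So the total change tends to
$0$ as $k\to\infty$.

Let $\nabla'$ and $\Delta'$ be the gradient and the Laplacian along
$\nu^\perp$. On each plane $\{y\cdot\nu=s\}$ let $\phi$ be the periodic solution
with mean zero of $\Delta'\phi=Z-\bar Z(s)$. Then $\Div\phi=0$, since on each
plane this function is harmonic, periodic and has mean zero. Put
$\alpha(s):=\int_{-\infty}^s\bar Z$ and
\[
\Psi:=\nabla'\phi-(\nabla'\phi)^T+\alpha\otimes\nu-\nu\otimes\alpha .
\]
This matrix field is smooth, periodic and skew-symmetric. Its row divergence is
$Z$, and for some $R$ it vanishes on $\{|y\cdot\nu|\geq R-1\}$.

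Let $\Pi$ have side $M$. Take $\zeta\in C_c^\infty(\Pi,[0,1])$ equal to $1$ at
distance at least $\sqrt M$ from $\partial\Pi$, with first and second
derivatives $O(M^{-1/2})$. Put $W:=\Div(\zeta(y')\Psi)$. Then $\Div W=0$ by
skew-symmetry, and
\[
\bar U_S+W=(1-\zeta)\bar U_S+\zeta U+O(M^{-1/2})\quad\text{in }C^1 .
\]
For large $M$ the first component of this field stays in a fixed compact subset
of $(0,1)$. Hence its energy density is bounded, and
\[
M^{-d}\int_B\big(F[\bar U_S+W]-F[\bar U_S]\big)dy\to\mathcal E(U)-E_0(S)
\qquad\text{as }M\to\infty .
\]
Fix $M$ large, and then choose $\gamma$ by continuity.
\end{proof}

\section{Upper bound construction}\label{sec:upper}
The construction will be applied to solutions on the torus and also to periodic
perturbations of a single jump. So in this section $\Lambda\subset\R^N$ is any
lattice of rank $d$, and $\Omega\subset\R^N/\Lambda$ is the open region between
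two hyperplanes parallel to $\Lambda$. We assume that $u$ is a $BV$ weak
solution of \eqref{cl} in a neighbourhood of $\overline\Omega$, with values in a
compact subset of $(0,1)$, and that $|Du|(\partial\Omega)=0$. We also fix
$\psi\in L^1(J_u\cap\Omega,\Hd)$ such that
\begin{equation}\label{psi}
E_{per}(S(z))\leq\psi(z)\qquad\text{for }\Hd\text{-a.e. }z\in J_u\cap\Omega .
\end{equation}

\subsection{Primary approximating sequence}
Let $\eta_\e:=\e^{-N}\eta(\cdot/\e)$ and $\bar U_\e:=A(u)*\eta_\e$. This field is
smooth and divergence-free. Its energy is given by the following result of
Poliakovsky (\cite{Pgen}; see \cite[Theorem 3.1]{P}).

\begin{theorem}\label{moll}
Let $O\subset\R^N$ be open, and let $H\in C^1(\R^{n\times N}\times\R^n)$ be
nonnegative. Let $U\in BV(\R^N,\R^n)\cap L^\infty$ satisfy $|DU|(\partial O)=0$
and $H(0,U)=0$ a.e.\ in $O$. Then
\[
\lim_{\e\to0^+}\frac1\e\int_OH\big(\e\nabla_z(U*\eta_\e),U*\eta_\e\big)dz
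=\int_{J_U\cap O}\int_\R H\big(\nabla_yY_z,Y_z\big)(s\nu(z))\,ds\,d\mathcal H^{N-1}(z).
\]
Here $Y_z$ is the convolution with $\eta$ of the function equal to $U^\pm(z)$ on
$\{\pm y\cdot\nu(z)>0\}$.
\end{theorem}

Lift $u$ to $\R^N$, and let $O$ be a fundamental domain of $\Omega$ with
$|Du|(\partial O)=0$. Cut off $A(u)$ away from $\overline O$, and cut off $F$ for
$q$ near $0$ and $1$. Since $F(0,A(v))=0$, Theorem \ref{moll} gives
\begin{equation}\label{primary}
\lim_{\e\to0^+}G_\e(\bar U_\e,\Omega)=\int_{J_u\cap\Omega}E_0(S(z))\,d\Hd .
\end{equation}
The integral is finite because $E_0(S(z))\leq C(u^+-u^-)^2$.

\subsection{Modification of the primary sequence near one piece of the jump set}
\begin{definition}
A compact set $\Sigma\subset J_u\cap\Omega$ is \emph{regular} if:
\begin{itemize}
\item it is a finite disjoint union of compact subsets of $C^1$ hypersurfaces,
to which $\nu(z)$ is normal;
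\item $S(\cdot)$ and $\psi$ are continuous on $\Sigma$, and \eqref{psi} holds at
each of its points;
\item $u(z+\e\,\cdot)\to u_{S(z)}$ in $L^1_{loc}(\R^N)$ as $\e\to0^+$, uniformly
for $z\in\Sigma$.
\end{itemize}
\end{definition}

\begin{lemma}\label{local}
Let $\Sigma$ be regular, $z_0\in\Sigma$ and $\delta>0$. Then $z_0$ has an open
neighbourhood $O$ with the following property. For every compact
$\Sigma'\subset\Sigma\cap O$ and all small $\e$ there are uniformly bounded,
smooth, divergence-free fields $W_\e$, supported within distance $C\e$ of
$\Sigma'$, such that the first component of $\bar U_\e+W_\e$ lies in $(0,1)$ and
\[
\limsup_{\e\to0^+}\big(G_\e(\bar U_\e+W_\e,\Omega)-G_\e(\bar U_\e,\Omega)\big)
\leq\int_{\Sigma'}\big(\psi(z)-E_0(S(z))+\delta\big)d\Hd .
\]
\end{lemma}
\begin{proof}
We work in local coordinates. Let $S_0:=S(z_0)=(a,b,\nu)$, and take
$\Pi,B,W,\gamma$ from Lemma \ref{corrector} for $S_0$ and $\delta/2$. Let
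$\Sigma''$ be the orthogonal projection of $\Sigma'$ onto $\nu^\perp$.

Tile $\nu^\perp$ by translates of $\e\overline\Pi$, and let
$c'_1,\dots,c'_{n_\e}$ be the centres of the tiles that meet $\Sigma''$. Since
$\Sigma''$ is compact,
\begin{equation}\label{count}
n_\e\,\e^d\,\Hd(\Pi)\to\Hd(\Sigma'').
\end{equation}
Choose $z_i\in\Sigma'$ projecting into the $i$-th tile, and put
\[
c_i:=c'_i+(z_i\cdot\nu)\nu,\qquad
W_\e(z):=\sum_{i=1}^{n_\e}W\Big(\frac{z-c_i}\e\Big).
\]
The boxes $c_i+\e B$ are pairwise disjoint, because their projections are.

Let $Y_i(y):=\bar U_\e(c_i+\e y)$. We have $(c_i-z_i)/\e\in\overline\Pi$, and
$u_{S_0}$ is invariant under translations along $\nu^\perp$. Therefore, with $C$
and $M$ independent of $O$, $i$ and $\e$,
\[
\|Y_i-\bar U_{S_0}\|_{C^1(\overline B)}
\leq C\int_{|y|<M}\big|u(z_i+\e y)-u_{S_0}(y)\big|\,dy .
\]
By the regularity of $\Sigma$, this is less than $\gamma$ for all $i$, once $O$
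and $\e$ are small. Rescale \eqref{gain}, sum over $i$ and use \eqref{count}. The
upper limit in the statement is then at most
\[
\big(\psi(z_0)-E_0(S_0)+\delta/2\big)\,\Hd(\Sigma'').
\]
As $O$ shrinks to $z_0$, we have $\Hd(\Sigma'')=(1+o(1))\Hd(\Sigma')$ uniformly in
$\Sigma'$, and the oscillation of $\psi-E_0(S(\cdot))$ on $\Sigma\cap O$ tends
to $0$. This proves the claim for small $O$.
\end{proof}

\subsection{The approximating sequence in the general case}
\begin{theorem}\label{insert}
For every $\delta>0$ and all small $\e$ there are smooth divergence-free fields
$U_\e=(u_\e,j_\e)$ on $\overline\Omega$ such that $0<u_\e<1$, $U_\e=\bar U_\e$
outside a fixed compact subset of $\Omega$, $u_\e\to u$ in $L^1(\Omega)$, and
\[
\limsup_{\e\to0^+}G_\e(U_\e,\Omega)\leq\int_{J_u\cap\Omega}\psi\,d\Hd+3\delta .
\]
\end{theorem}
\begin{proof}
By the rectifiability of $J_u$ and the theorems of Lusin and Egorov, there is a
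regular set $\Sigma$ such that the integral of $E_0(S(\cdot))$ over
$(J_u\cap\Omega)\setminus\Sigma$ is less than $\delta$. Cover $\Sigma$ by finitely
many neighbourhoods $O_l$ given by Lemma \ref{local}, applied with
$\delta/(1+\Hd(\Sigma))$. Choose disjoint compact sets
$\Sigma_l\subset\Sigma\cap O_l$ such that the integral of $E_0(S(\cdot))$ over
$\Sigma\setminus\bigcup_l\Sigma_l$ is less than $\delta$.

Let $W_\e^l$ be the corresponding fields, and put
$U_\e:=\bar U_\e+\sum_lW^l_\e$. For small $\e$ the supports of the $W_\e^l$ are
disjoint, so the changes of energy add up. The estimate follows from
\eqref{primary}, Lemma \ref{local} and $\psi\geq0$. The fields $W_\e^l$ are bounded
and the measure of their supports tends to $0$, so $u_\e\to u$ in $L^1$.
\end{proof}

\section{Computation of the periodic cell energy}\label{sec:cell}
\subsection{Folding and splitting}
\begin{lemma}\label{ops}
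\begin{itemize}
\item[(i)] If $(a,b,\nu_1)$ and $(a,b,\nu_2)$ are jumps, then
\[
E_{per}(a,b,\nu_1+\nu_2)\leq E_{per}(a,b,\nu_1)+E_{per}(a,b,\nu_2).
\]
\item[(ii)] If the gap function of $(a,b,\nu)$ vanishes at $c\in(a,b)$, then
$(a,c,\nu)$ and $(c,b,\nu)$ are jumps, their gap functions are restrictions of
that of $(a,b,\nu)$, and
\[
E_{per}(a,b,\nu)\leq E_{per}(a,c,\nu)+E_{per}(c,b,\nu).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\nu\neq0$ and let $\Lambda\subset\nu^\perp$ be a lattice of rank $d$.
Suppose that $u$ is a $\Lambda$-periodic, piecewise constant weak solution with
finitely many flat interfaces per period. Suppose also that $u=a$ for
$y\cdot\nu$ very negative and $u=b$ for $y\cdot\nu$ very positive. Apply Theorem
\ref{insert} on a wide slab with $\psi=E_{per}(S(\cdot))$, and extend $U_\e$ by
constants. Then $y\mapsto U_\e(\e y)$ is a profile for $(a,b,\nu/|\nu|)$, with
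lattice $\Lambda/\e$ and energy $G_\e(U_\e,\Omega)/|\Lambda|$. Hence
\begin{equation}\label{ellip}
|\Lambda|\,E_{per}(a,b,\nu/|\nu|)\leq\int_{J_u/\Lambda}E_{per}(S(z))\,d\Hd .
\end{equation}

(i) Put $\nu:=\nu_1+\nu_2$. If $\nu_1,\nu_2$ are linearly dependent, the claim
follows from homogeneity and $E_{per}\geq0$. Otherwise let $\mathcal R$ be a
rotation by a right angle in the plane that they span. In this plane take the
periodic zigzag line whose edges are alternately $\mathcal R\nu_1$ and
$\mathcal R\nu_2$. Its product with the orthogonal complement of the plane
divides $\R^N$ into two parts. Let $u=b$ in the part containing the points with
$y\cdot\nu$ large, and $u=a$ in the other.

The facets have the normals $\nu_i/|\nu_i|$, so $u$ is a weak solution. Let
$\Lambda$ be generated by $\mathcal R\nu$ and an orthonormal basis of the
complement. Then $|\Lambda|=|\nu|$, and the two facets in a period have areas
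$|\nu_1|$ and $|\nu_2|$. So \eqref{ellip} is the claim.

(ii) The first two assertions follow from $\nu\cdot A(c)=\nu\cdot A(a)$. For the
inequality, apply \eqref{ellip} to the function equal to $a$, $c$, $b$ on
$\{y\cdot\nu<0\}$, $\{0<y\cdot\nu<1\}$, $\{y\cdot\nu>1\}$ respectively.
\end{proof}

\subsection{Induction on the amplitude}
For fixed $a<b$, the normal $\nu=(\tau,\xi)$ of a jump is a linear function of
$\xi\in\R^d$. From now on we denote jumps by $(a,b,\xi)$. The gap function is
\[
p^\xi(v)=\xi\cdot\Big(f(a)+\frac{v-a}{b-a}\big(f(b)-f(a)\big)-f(v)\Big).
\]
It is linear in $\xi$, and
\begin{equation}\label{pbound}
|p^\xi(v)|\leq2\|f'\|_\infty|\xi|\min\{v-a,\,b-v\}.
\end{equation}
If $p^\xi$ vanishes on an interval, then $\xi\cdot f$ is affine there. We call a
subspace $X\subset\R^d$ \emph{admissible} if $\omega\cdot f$ is nowhere affine
for every $\omega\in X\setminus\{0\}$.

\begin{lemma}\label{key}
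Let $\Delta\subset(0,1)$ be a compact interval, let $\ell\in C(\Delta)$ be
nonnegative, and let $\alpha,\beta,L>0$. Let $X$ be an admissible subspace of
dimension $1$ or $2$, and let $\pi$ be the orthogonal projection onto $X^\perp$.
For jumps with $[a,b]\subset\Delta$ put
\[
\Phi(a,b,\xi):=\int_a^b\Big(\ell\,(p^\xi)^++\alpha|p^\xi|\Big)dv
+\beta(b-a)|\pi\xi| .
\]
Suppose that $E_{per}\leq\Phi$ whenever $b-a\leq L$. If $\dim X=1$, suppose also
that $E_{per}\leq\Phi$ whenever $\xi\in X$. Then $E_{per}\leq\Phi$ for all jumps
with $[a,b]\subset\Delta$.
\end{lemma}
\begin{proof}
The function $\Phi$ is continuous and positively $1$-homogeneous in $\xi$. Since
$X$ is admissible, it is positive for $\xi\neq0$. By compactness,
$|\xi|\leq C\Phi(a,b,\xi)$ whenever $b-a\geq L$.

Let $0<\delta<L/2$. For $b-a\geq L$ define $\Phi_\delta$ in the same way as
$\Phi$, but with the integral taken over $M:=[a+\delta,b-\delta]$. By
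\eqref{pbound},
\[
0\leq\Phi-\Phi_\delta\leq C\delta^2|\xi|\leq C_1\delta^2\Phi,
\]
where $C_1$ does not depend on $\delta$. Take $\delta$ so small that
$C_1\delta^2<1$, and put $\kappa:=(1-C_1\delta^2)^{-1}$. Then
\begin{equation}\label{loss}
\Phi_\delta\leq\Phi\leq\kappa\,\Phi_\delta\qquad\text{if }b-a\geq L .
\end{equation}
We prove by induction on $n\geq0$ that
\begin{equation}\label{ind}
E_{per}(a,b,\xi)\leq\kappa^n\,\Phi(a,b,\xi)\qquad\text{if }b-a\leq L+n\delta .
\end{equation}
This suffices, because $\kappa^{\lceil1/\delta\rceil}\to1$ as $\delta\to0$.

The case $n=0$ is a hypothesis. Assume \eqref{ind} for $n$, and fix $a,b$ with
$L<b-a\leq L+(n+1)\delta$. Call $\xi$ \emph{reducible} if $p^\xi$ has a zero in
$M$, or if $\dim X=1$ and $\xi\in X$. For reducible $\xi$ we have
\begin{equation}\label{red}
E_{per}(a,b,\xi)\leq\kappa^n\,\Phi(a,b,\xi).
\end{equation}
In the second case this follows from the hypothesis. In the first case we split
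at the zero by Lemma \ref{ops}(ii). Both new intervals have length at most
$L+n\delta$, and $\Phi$ is additive under splitting, so \eqref{ind} gives
\eqref{red}.

Now let $\xi$ be not reducible, so that $p^\xi$ has a strict sign on $M$. We
claim that $\xi=\xi_1+\xi_2$, where for $i=1,2$
\begin{equation}\label{dec}
\xi_i\text{ is reducible},\qquad p^{\xi_i}p^\xi\geq0\text{ on }M,\qquad
\pi\xi_i\in[0,1]\,\pi\xi .
\end{equation}
Choose $\omega\in X\setminus\{0\}$. If $\dim X=2$, choose it so that
$\int_Mp^\omega\,dv=0$. By admissibility $p^\omega\not\equiv0$ on $M$. The set
\[
\{s\in\R:\;p^{\xi+s\omega}p^\xi>0\text{ on }M\}
\]
is an open interval $(s_-,s_+)$ containing $0$. If $s$ is a finite endpoint, then
$p^{\xi+s\omega}p^\xi\geq0$ on $M$ and $p^{\xi+s\omega}$ has a zero in $M$.

If $p^\omega$ changes sign on $M$, both endpoints are finite, and we take
\[
\xi_1:=\frac{s_+}{s_+-s_-}(\xi+s_-\omega),\qquad
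\xi_2:=\frac{-s_-}{s_+-s_-}(\xi+s_+\omega).
\]
Otherwise $\dim X=1$. Replacing $\omega$ by $-\omega$ if necessary, we have
$p^\omega p^\xi\geq0$ on $M$. Then $s_-$ is finite, and we take
$\xi_1:=\xi+s_-\omega$ and $\xi_2:=-s_-\omega$. In both cases \eqref{dec} holds.

By \eqref{dec},
$\Phi_\delta(a,b,\xi)=\Phi_\delta(a,b,\xi_1)+\Phi_\delta(a,b,\xi_2)$. Lemma
\ref{ops}(i), \eqref{red} and \eqref{loss} therefore give
\[
E_{per}(a,b,\xi)\leq\kappa^n\sum_{i=1}^2\Phi(a,b,\xi_i)
\leq\kappa^{n+1}\Phi_\delta(a,b,\xi)\leq\kappa^{n+1}\Phi(a,b,\xi).
\]
This completes the induction.
\end{proof}

\subsection{The value of the cell energy}
We first show that a jump can use the weight of any admissible direction,
whatever its own normal is.

\begin{proposition}\label{turn}
If $\omega\cdot f$ is nowhere affine, then for every jump
\[
E_{per}(a,b,\xi)\leq\int_a^bw(v,\omega)\,(p^\xi)^+\,dv .
\]
\end{proposition}
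\begin{proof}
Fix a compact interval $\Delta\subset(0,1)$ and $\alpha,\beta>0$. We check the
hypotheses of Lemma \ref{key} with $X=\R\omega$ and $\ell=w(\cdot,\omega)$.

The function $w$ is continuous, and it is even and $0$-homogeneous in $\xi$. So
there is $c>0$ such that $w(\cdot,\xi)\leq\ell+\alpha$ on $\Delta$ whenever
$\xi\neq0$ and $|\pi\xi|\leq c|\xi|$. For such $\xi$, Lemma \ref{oned} gives
$E_{per}\leq E_1\leq\Phi$ for all $[a,b]\subset\Delta$. This covers $\xi\in X$.
If $|\pi\xi|>c|\xi|$ and $b-a\leq L$, then by \eqref{pbound}
\[
E_{per}\leq E_1\leq C|\xi|(b-a)^2\leq\frac{CL}c(b-a)|\pi\xi|\leq\Phi,
\]
provided that $L\leq c\beta/C$. Thus Lemma \ref{key} applies. Let
$\alpha,\beta\to0$.
\end{proof}

\begin{theorem}\label{cell}
Under {\bf(A)} or {\bf(B)} we have $E_{per}=E_*$.
\end{theorem}
\begin{proof}
By Lemma \ref{oned} we need only prove $E_{per}\leq E_*$. For an interval
$M\subset[0,1]$ with distinct rational endpoints, let $Z_M$ be the subspace of all
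$\omega\in\R^d$ such that $\omega\cdot f$ is affine on $M$. The affine hull of
$A(M)$ has dimension $1+d-\dim Z_M$. Under either hypothesis each $Z_M$ is a
proper subspace. There are countably many of them, so the vectors $\omega$ for
which $\omega\cdot f$ is nowhere affine are dense in $\R^d$.

Under {\bf(B)}, let $\omega$ in Proposition \ref{turn} tend to the common
minimizer in \eqref{lambda}. This gives the result.

Under {\bf(A)}, each $Z_M$ has codimension at least $2$. Choose
$\omega_1\notin\bigcup_MZ_M$, and then
$\omega_2\notin\bigcup_M(Z_M+\R\omega_1)$. The span $X$ of $\omega_1,\omega_2$
is two-dimensional and meets each $Z_M$ only at $0$, so it is admissible.

Fix a compact interval $\Delta\subset(0,1)$ and $\alpha,\beta>0$. By uniform
continuity and density there is $L>0$ with the following property: for each
$[a,b]\subset\Delta$ of length at most $L$, some $\omega$ with $\omega\cdot f$
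nowhere affine satisfies $w(\cdot,\omega)\leq\lambda+\alpha$ on $[a,b]$. By
Proposition \ref{turn}, the hypothesis of Lemma \ref{key} holds with
$\ell=\lambda$ and this $X$. Apply the lemma and let $\alpha,\beta\to0$.
\end{proof}

\section{The applications}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lower} and Theorem \ref{cell}, only {\bf(**)} remains.
Suppose first that $u$ extends to a $BV$ weak solution on a larger time interval,
with values in a compact subset of $(0,1)$ and with $|Du|(\partial\Omega_T)=0$.
Apply Theorem \ref{insert} with $\Lambda=\{0\}\times\Z^d$ and
$\psi=E_*(S(\cdot))$. Since $I_\e(u_\e)\leq G_\e(U_\e,\Omega_T)$ and $\delta$ is
arbitrary, {\bf(**)} follows.

For general $u\in\ABV$, the total variation $TV(u(t))$ on $\T^d$ is integrable in
$t$. So we can choose $t_n\downarrow0$ and $t_n'\uparrow T$, at which both
one-sided time traces of $u$ equal the slice of $u$, such that
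\[
\gamma_n:=t_n\,TV(u(t_n))+(T-t_n')\,TV(u(t'_n))\to0 .
\]
Let $u_n=u$ for $t_n<t<t_n'$. For $t>t'_n$ let $u_n$ be the entropy solution
starting from $u(t_n')$. For $t<t_n$ let $u_n(t,x):=\hat u(t_n-t,-x)$, where
$\hat u$ is the entropy solution with datum $u(t_n,-\,\cdot)$.

By Theorem \ref{kru}, the first case applies to $u_n$, and
$K_*(u_n)\leq K_*(u)+C\gamma_n$. Here we used that $E_*(S)\leq C(b-a)$ for unit
normals and for states in a compact subset of $(0,1)$. Since $u_n\to u$ in
$\mathcal U$, the lower semicontinuity of the $\Gamma$-$\limsup$ gives {\bf(**)}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We always have $K_*\leq K_1$, with equality under the Einstein relation. Suppose
that the relation fails at some point of $(0,1)$. Then $w(v,\xi)>\lambda(v)$ for
all $v$ in some interval $[a,b]\subset(0,1)$ and all $\xi$ in some open cone.
Since $f$ is not affine on $[a,b]$, this cone contains $\xi\in\Z^d$ with
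$p^\xi\not\equiv0$.

Let $\nu=(\tau,\xi)$ be the corresponding normal. Put $u(z):=a$ if the fractional
part of $z\cdot\nu$ is less than $1/2$, and $u(z):=b$ otherwise. Then
$u\in\ABV$. Its jumps have the normals $\pm\nu/|\nu|$, on two sets of the same
area $c>0$. Hence
\[
K_1(u)-K_*(u)=\frac c{|\nu|}\int_a^b\big(w(v,\xi)-\lambda(v)\big)|p^\xi|\,dv>0 .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{qp}]
\emph{Lower bound.} Let $\phi\in C_c^\infty(0,1)$ with $0\leq\phi\leq\lambda$,
and put $s_\phi(v):=\int_m^v(v-v')\phi(v')\,dv'$. For a path $u$ of finite cost
ending at $\rho$, use \eqref{young} and \eqref{ident} with
$\varphi=\zeta(t)\phi(v)$, and let $\zeta$ increase to the indicator function of
$(t_0,0)$. Since the mean of $u$ is constant, we get
\[
\int_{\T^d}s_\phi(\rho)\,dx-\int_{\T^d}s_\phi(u(t_0))\,dx
\leq\frac1{2\e}\iint|g|^2 .
\]
Let $t_0\to-\infty$ and then $\phi\uparrow\lambda$. This gives $V_\e\geq V_0$ for
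every $\e$. The functional $V_0$ is a supremum of continuous convex functionals,
so it is weakly lower semicontinuous. This proves {\bf(*)} in the weak topology,
and hence in the strong one.

\emph{Upper bound.} It suffices to work in the strong topology. By convexity,
$V_0$ does not increase if $\rho$ is mollified or replaced by a convex combination
with $m$. So we may assume that $\rho$ is smooth, with values in a compact
interval $\Delta\subset(0,1)$.

Let $\hat u$ be the entropy solution with datum $\rho(-\,\cdot)$. Fix
$t_0,T,\delta>0$, and put $u(t,x):=\hat u(t_0-t,-x)$ and
$\Omega:=(-T,0)\times\T^d$. By Theorem \ref{kru}, $u$ satisfies the assumptions
of Section \ref{sec:upper}. The reflection reverses the sign of the entropy
production, so $\mu_u\geq0$. By \eqref{muBV} and \eqref{mu},
\[
\int_{J_u\cap\Omega}E_*(S(z))\,d\Hd=\int_{\Omega\times(0,1)}\lambda(v)\,d\mu_u
=V_0(u(0))-V_0(u(-T))\leq V_0(\rho).
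\]
By Theorems \ref{insert} and \ref{cell} there are paths $u_\e$ on $[-T,0]$ whose
cost is at most $V_0(\rho)+3\delta+o(1)$. At $t=-T$ and at $t=0$ they coincide
with $u*\eta_\e$. At these two times they therefore have mean $m$, take values in
$\Delta$, and converge in $L^2$ to $u(-T)$ and $u(0)$ respectively.

Let $\tilde u_\e$ be the viscous solution of Theorem \ref{visc} with datum
$u_\e(-T,-\,\cdot)$. For $t<-T$ put $u_\e(t,x):=\tilde u_\e(-T-t,-x)$. On this time
interval \eqref{eq} holds with $g=\e\,\sigma(u_\e)^{-1/2}D(u_\e)\nabla u_\e$, and
\[
\frac1{2\e}\int_{-\infty}^{-T}\!\int_{\T^d}|g|^2
\leq C_\Delta\,\e\int_0^\infty\!\!\int_{\T^d}
\nabla\tilde u_\e\cdot D(\tilde u_\e)\nabla\tilde u_\e
=C_\Delta\|u_\e(-T)-m\|^2_{L^2}.
\]
The whole path is admissible for $V_\e(u_\e(0))$. Consequently
\[
(\Gamma\text{-}\limsup V_\e)(u(0))\leq V_0(\rho)+3\delta
+C_\Delta\|\hat u(t_0+T)-m\|_{L^2}^2 .
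\]
Let $\delta\to0$ and $T\to\infty$. The last term tends to $0$ by Theorem
\ref{decay}. Finally let $t_0\to0$. Then $u(0)\to\rho$, and we conclude by the
lower semicontinuity of the $\Gamma$-$\limsup$.
\end{proof}

\appendix
\section{Appendix: Notation and basic results on $BV$ solutions}
\begin{itemize}
\item $\T^d=\R^d/\Z^d$. Points of space-time are denoted by $z=(t,x)$, or by $y$
after rescaling.
\item $\nabla$ and $\Div_x$ act on the $d$ space variables. The operators
$\nabla_z$, $\nabla_y$ and $\Div$ act on all $N$ variables.
\item $\Hd$ is the $d$-dimensional Hausdorff measure, and $|Du|$ is the total
variation measure of $u$ in space-time.
\item For a gap function $p$ we write $p^+=\max\{p,0\}$. For a $BV$ function,
$u^\pm$ are its traces on the jump set.
\end{itemize}

The facts in the first theorem are taken from
\cite[Theorems 3.78 and 3.96]{AFP}.

\begin{theorem}
Let $u$ be a bounded $BV$ function on an open subset of $\R^N$.
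\begin{itemize}
\item[(i)] Up to an $\Hd$-null set, $J_u$ is covered by countably many $C^1$
hypersurfaces, to which $\nu$ is normal. At each $z\in J_u$ the functions
$u(z+\e\,\cdot)$ converge in $L^1_{loc}$ to the step with values $u^\pm(z)$ and
normal $\nu(z)$. Moreover $u^+-u^-\in L^1(J_u,\Hd)$.
\item[(ii)] If $\Theta$ is a $C^1$ function, then the jump part of $D(\Theta(u))$
is $(\Theta(u^+)-\Theta(u^-))\,\nu\,\Hd\llcorner J_u$. Its diffuse part is
$\Theta'(\tilde u)$ times the diffuse part of $Du$, where $\tilde u$ is the
approximate limit of $u$.
\end{itemize}
\end{theorem}

If such a function solves \eqref{cl}, then the jump part and the diffuse part of
$\Div A(u)$ vanish separately. The first fact is the condition
$\nu\cdot(A(u^+)-A(u^-))=0$. By the second fact and $\partial_uQ=\theta A'$, only
the jumps contribute to \eqref{mu}. This gives
\begin{equation}\label{muBV}
\langle\mu_u,\varphi\rangle
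=\int_{J_u}\int_{u^-}^{u^+}\varphi(z,v)\,p_{S(z)}(v)\,dv\,d\Hd(z),
\end{equation}
first for products $\varphi_1(z)\varphi_2(v)$, and then for all $\varphi$ by
density.

\begin{theorem}[Kru\v zkov; see {\cite[Chapter VI]{Daf}}]\label{kru}
Let $u_0\in BV(\T^d)$ take values in a compact interval $\Delta\subset(0,1)$. Then
\eqref{cl} has a unique solution $\hat u\in C([0,\infty),L^1)$ with datum $u_0$ and
$\mu_{\hat u}\leq0$, called the entropy solution. It takes values in $\Delta$ and has
constant mean. The integral over $\T^d$ of any convex function of $\hat u$ is
nonincreasing in time, and
$|D\hat u|((t_1,t_2)\times\T^d)\leq C(t_2-t_1)\,TV(u_0)$ for $0\leq t_1<t_2$.
\end{theorem}

\begin{theorem}[Panov \cite{Pan}]\label{decay}
If $k\cdot f$ is nowhere affine for every $k\in\Z^d\setminus\{0\}$, then every
entropy solution on $\T^d$ converges in $L^1$ to its mean as $t\to\infty$.
\end{theorem}

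\begin{theorem}[see {\cite[Chapter V]{LSU}}]\label{visc}
Let $u_0$ be smooth, with mean $m$ and with values in a compact interval
$\Delta\subset(0,1)$. Then \eqref{eq} with $g=0$ has a weak solution
$\tilde u\in C([0,\infty),L^2)\cap L^2_{loc}([0,\infty),H^1)$ with datum $u_0$,
mean $m$ and values in $\Delta$. It satisfies
\[
\|\tilde u(t)-m\|_{L^2}^2+\e\int_0^t\!\int_{\T^d}
\nabla\tilde u\cdot D(\tilde u)\nabla\tilde u=\|u_0-m\|_{L^2}^2 .
\]
In particular, by the Poincar\'e inequality, $\tilde u(t)\to m$ in $L^2$ as
$t\to\infty$.
\end{theorem}

\end{document}
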